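\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=25mm]{geometry}
\usepackage{tikz}
\usepackage{hyperref}

\DeclareMathOperator{\dev}{dev}
\DeclareMathOperator{\hol}{hol}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\MCG}{Mod}
\newcommand{\R}{\mathbb{R}}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\T}{\mathcal{T}_{\mathrm{f}}}
\newcommand{\Cell}{\mathring{\mathcal{C}}}
\newcommand{\clCell}{\mathcal{C}}
\newcommand{\Flat}{\mathcal{F}}
\newcommand{\Poly}{\mathcal{P}}
\newcommand{\oE}{\underline{E}}
\newcommand{\one}{\mathbf{1}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}

\title{Cells in Moduli Spaces of Convex Projective Surfaces:\\ A Short Proof in Polygon Coordinates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
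\maketitle

\begin{abstract}
The convex hull construction of Epstein--Penner and Cooper--Long partitions the moduli space of decorated strictly convex projective structures of finite volume on a punctured surface. Haraway, L\"owe, Tate and Tillmann showed that every part is an open cell. We give a short proof that treats all cells at once.

Our coordinates are the shapes of the faces of the convex hull, together with two parameters per edge. One inequality for convex polygons shows that each part is then a family of star-shaped open sets with a common centre, and a radial map carries it onto Euclidean space.
\end{abstract}

\section{Introduction}

A cusped hyperbolic surface with a horocycle at each cusp has a canonical decomposition into ideal polygons, which Epstein and Penner~\cite{EP} obtained from a convex hull in $\R^3$. Penner~\cite{Penner} proved that the surfaces with a given decomposition form a cell in decorated Teichm\"uller space. These cells are permuted by the mapping class group.

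Cooper and Long~\cite{CL} extended the convex hull construction to strictly convex projective manifolds of finite volume, and left open whether the resulting parts of moduli space are cells. Haraway and Tillmann~\cite{HT} settled this for the once-punctured torus and the thrice-punctured sphere. Haraway, L\"owe, Tate and Tillmann~\cite[Theorems~5.2 and~5.6]{HLTT} did so for every surface $S$ of genus $g$ with $n\ge1$ punctures and negative Euler characteristic. They work in the space $\T^\ddag(S)$ of \emph{doubly decorated} structures, which carry a vector and a covector at each cusp. Their theorem says that if an ideal cell decomposition $\Delta$ is $d$ arcs short of a triangulation, then the set $\Cell(\Delta)\subset\T^\ddag(S)$ of structures with canonical decomposition $\Delta$ is homeomorphic to $\R^{16g-16+8n-d}$. The purpose of this paper is to give a simpler proof of this theorem, and of its counterpart for singly decorated structures (Theorem~\ref{thm:main}).

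The proof in~\cite{HLTT}, which is the only earlier one we know, uses the $\mathcal{A}$-coordinates of Fock and Goncharov~\cite{FG06}. It fixes the triangle parameters and moves the edge parameters towards $\one=(1,\dots,1)$. This is quick when $\Delta$ is a triangulation, and most of the work lies in the remaining cases. There each face is triangulated as a fan, and each new diagonal imposes an equation. One solves these equations, constructs a positive solution in every slice, and estimates the solutions along the deformation. Each slice is then identified with a convex set having $\one$ on its boundary, and the slices are assembled by a fibration argument \cite[Lemmas~5.3--5.5 and Theorem~5.6]{HLTT}.

We avoid these steps by attaching no parameters to diagonals. In \S\ref{sec:param} we record each face as a planar convex polygon in $\R^3$, up to $\SL_3(\R)$, and keep edge parameters only on the edges of $\Delta$. These data can be prescribed freely, so $\Cell(\Delta)$ is an \emph{open} subset of the parameter space and there are no equations to solve. In \S\ref{sec:outitude} we show that it is defined by one quadratic inequality per edge, and that each quadratic increases in the direction $\one$. The reason is elementary: no vertex of a convex polygon lies strictly between a corner and the line through the two neighbours of that corner. In \S\ref{sec:cells} a single radial formula then gives the homeomorphism to Euclidean space.

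Several ingredients are taken from earlier work. The edge parameters and the method of gluing flags along a tree are due to Fock and Goncharov~\cite{FG06,FG07}. The outitude of an edge, the normalisation of covectors and the idea of deforming towards $\one$ come from~\cite{HLTT}. The new points are the polygon coordinates and the monotonicity of outitude in them. We use no lemma of~\cite{HLTT} and do not assume the $\mathcal{A}$-coordinates. The three published results that we rely on are stated in \S\ref{sec:prelim}, and each concerns a single projective surface.

\section{Preliminaries}\label{sec:prelim}

We set up notation for cell decompositions (\S\ref{subsec:icd}), projective structures (\S\ref{subsec:structures}) and decorations (\S\ref{subsec:decorations}), and recall the convex hull construction (\S\ref{subsec:hull}). Throughout, $S$ is an oriented surface of genus $g$ with $n\ge1$ punctures and $\chi(S)=2-2g-n<0$.

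\subsection{Ideal cell decompositions}\label{subsec:icd}

An \emph{ideal cell decomposition} $\Delta$ is a family of disjoint, pairwise non-isotopic essential arcs between punctures that cuts $S$ into discs, considered up to isotopy. The arcs are its \emph{edges} and the discs are its \emph{faces}. Write $E$, $\oE$ and $F$ for the sets of edges, oriented edges and faces. A face $f$ has $k_f\ge3$ sides, counted with multiplicity, and
\begin{equation}\label{eq:euler}
\sum_{f\in F}k_f=2|E|,\qquad |F|=|E|+\chi(S).
\end{equation}
Adding $d(\Delta)=6g-6+3n-|E|$ diagonals turns $\Delta$ into an ideal triangulation.

Let $\widetilde\Delta$ be the lift of $\Delta$ to the universal cover $\widetilde S$. Its ideal \emph{vertices} correspond to the maximal peripheral subgroups of $\pi_1(S)$. Realising $\Delta$ by geodesics in a cusped hyperbolic metric, one sees that each face of $\widetilde\Delta$ has distinct vertices, that the dual graph is a tree, and that the faces at any one vertex form a path in this tree. We write $pq$ for the edge oriented from $p$ to $q$. All computations take place in $\widetilde\Delta$, so identifications among the sides of a face of $\Delta$ need no special treatment.

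\subsection{Convex projective structures}\label{subsec:structures}

A \emph{marked properly convex projective structure} on $S$ consists of a representation $\hol\colon\pi_1(S)\to\SL_3(\R)$ and an equivariant homeomorphism $\dev\colon\widetilde S\to\Omega$, where $\Omega$ is a bounded convex open subset of an affine patch of $\RP^2$. Structures are identified under isotopy and the action of $\SL_3(\R)$. Those of finite Hilbert volume form the moduli space $\T(S)$, with the quotient of the compact-open topology~\cite{Marquis10}. As in~\cite[\S2.3]{HLTT}, piecewise linear developing maps are allowed.

Call an element of $\SL_3(\R)$ \emph{parabolic} if it is unipotent with a single Jordan block.

\begin{thm}[Marquis~\cite{Marquis12}]\label{thm:marquis}
A properly convex structure on $S$ has finite volume if and only if every nontrivial peripheral element has parabolic holonomy. In this case $\Omega$ is strictly convex with $C^1$ boundary. The fixed point of each such element lies on $\partial\Omega$, and its invariant line is the tangent there.
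\end{thm}

For a structure of finite volume, let $\xi_p\in\partial\Omega$ be the point fixed by the stabiliser of the vertex $p$.

\begin{lem}[Tillmann--Wong~{\cite[\S2.2]{TW}}]\label{lem:straight}
For a structure of finite volume, any ideal triangulation of $S$ can be isotoped so that each lifted edge $pq$ develops onto the chord of $\Omega$ from $\xi_p$ to $\xi_q$.
\end{lem}

By adding diagonals, the same holds for any $\Delta$. Thus $\widetilde\Delta$ gives a tiling of $\Omega$ by inscribed convex polygons, and the points $\xi_p$ determine $\Omega$, $\hol$ and the isotopy class of $\dev$.

\subsection{Decorations}\label{subsec:decorations}

There are two open convex cones in $\R^3$ over $\Omega$. We use the one in which positively oriented triangles lift to triples with positive determinant. A \emph{vector decoration} is an equivariant choice of vectors $V_p$ in the boundary of this cone with $[V_p]=\xi_p$. A \emph{covector decoration} is an equivariant choice of covectors $r_p$ that are positive on the cone and vanish at $\xi_p$. By Theorem~\ref{thm:marquis}, each kind of decoration exists and is unique up to one positive factor per puncture. We write
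\[
x_{pq}=r_pV_q,\qquad [p,q,s]=\det(V_p,V_q,V_s).
\]
By strict convexity, $x_{pq}>0$ whenever $p\ne q$, and $[p,q,s]>0$ whenever $s\ne p,q$ lies to the left of the edge $pq$.

Structures with a vector decoration form the space $\T^\dag(S)$, and structures with both decorations form $\T^\ddag(S)$. They are topologised like $\T(S)$, with the vectors and covectors as additional data. The forgetful maps $\T^\ddag(S)\to\T^\dag(S)\to\T(S)$ are principal $\R_{>0}^n$-bundles.

\subsection{The convex hull construction}\label{subsec:hull}

\begin{thm}[Cooper--Long~\cite{CL}]\label{thm:CL}
For a decorated structure $\tau$, the facets of the convex hull of the vectors $V_p$ project to the faces of an ideal cell decomposition $\Delta(\tau)$ of $S$. Each lifted face $f$ has a covector $\ell_f$ such that
\begin{equation}\label{eq:support}
\ell_fV_s=1\ \text{ if $s$ is a vertex of $f$},\qquad \ell_fV_s>1\ \text{ otherwise}.
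\end{equation}
\end{thm}

Condition~\eqref{eq:support} characterises $\Delta(\tau)$: the faces of any decomposition satisfying it are projections of facets, and they cover $\Omega$. The sets to be studied are
\[
\Cell(\Delta)=\{\tau\in\T^\ddag(S)\mid\Delta(\tau)=\Delta\},\qquad
\clCell(\Delta)=\{\tau\in\T^\ddag(S)\mid\Delta(\tau)\subseteq\Delta\}.
\]
Since $\Delta(\tau)$ does not involve the covectors, $\Cell(\Delta)$ is the full preimage of a set $\Cell^\dag(\Delta)\subset\T^\dag(S)$.

\section{A parameterisation by polygons}\label{sec:param}

Fix an ideal cell decomposition $\Delta$. Let $\Flat(\Delta)\subset\T^\ddag(S)$ be the set of structures for which the vectors at the vertices of each face of $\widetilde\Delta$ lie in an affine plane. This set is closed and contains $\clCell(\Delta)$. After two lemmas on polygons (\S\ref{subsec:polygons}), we give global coordinates on it (\S\ref{subsec:coords}).

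\subsection{Convex polygons}\label{subsec:polygons}

By a \emph{polygon} we mean a tuple $(V_1,\dots,V_k)$ of $k\ge3$ vectors in an affine plane of $\R^3$ such that $\det(V_i,V_j,V_l)>0$ for all $i<j<l$. In other words, the plane misses the origin and the $V_i$ are the vertices of a convex $k$-gon in positive order. The \emph{shape} of a polygon is its $\SL_3(\R)$-orbit. Let $\Poly_k$ be the space of shapes with $k$ vertices.

\begin{lem}\label{lem:shapes}
The space $\Poly_k$ is homeomorphic to $\R^{2k-5}$.
\end{lem}

\begin{proof}
Each shape has a unique representative with $V_1=(a,0,1)$, $V_{k-1}=(0,a,1)$ and $V_k=(0,0,1)$ for some $a>0$, and this representative varies continuously. The remaining vertices lie in the positive quadrant of the plane at height one. So we can write, uniquely,
\[
V_i=h_i^{-1}(1-u_i,\,u_i,\,h_i)\qquad(1\le i\le k-1),
\]
where all $h_i>0$, $h_1=h_{k-1}$, $u_1=0$ and $u_{k-1}=1$. For indices less than $k$ we have
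\[
h_ih_j\det(V_i,V_j,V_k)=u_j-u_i,\qquad
h_ih_jh_l\det(V_i,V_j,V_l)=\det\begin{pmatrix}1&1&1\\u_i&u_j&u_l\\h_i&h_j&h_l\end{pmatrix}.
\]
Hence such a tuple is a polygon exactly when the $u_i$ increase strictly and the slope of the piecewise linear function $h$ with $h(u_i)=h_i$ jumps upwards at each of the $k-3$ interior nodes. Since $h(0)=h(1)$, any choice of nodes and jumps determines $h$ up to an additive constant. The interior nodes, the jumps and $\min h$ therefore identify $\Poly_k$ with the product of an open $(k-3)$-simplex, $\R_{>0}^{k-3}$ and $\R_{>0}$.
\end{proof}

The inequality $\lambda+\mu\ge1$ in the next lemma is what drives the proof of the main theorem.

\begin{lem}\label{lem:corner}
Let $V_o,V_p,V_q$ be consecutive vertices of a polygon, and let $V_s\ne V_p$ be any vertex. There are $\lambda,\mu\ge0$ with $\lambda+\mu\ge1$, which are continuous functions of the shape, such that
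\[
rV_s=\lambda\,rV_o+\mu\,rV_q
\]
for every covector $r$ with $rV_p=0$.
\end{lem}

\begin{proof}
Write $V_s=\lambda V_o+\mu V_q+(1-\lambda-\mu)V_p$. The polygon lies in the sector spanned by its two sides at $V_p$, so $\lambda,\mu\ge0$. If $\lambda+\mu<1$, then $V_s$ would be a nontrivial convex combination of vertices, which is impossible (see Figure~\ref{fig:faces}).
\end{proof}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.9]
\draw (0,0) -- (0,2.4) -- (-1.6,2.9) -- (-3,1.5) -- (-1.6,-0.3) -- cycle;
\draw (0,0) -- (1.8,0.5) -- (2.1,1.6) -- (0,2.4);
\draw[very thick] (0,0) -- (0,2.4);
\draw[dashed] (-1.6,-0.3) -- (0,2.4);
\node[below] at (0,0) {$p$};
\node[above] at (0,2.4) {$q$};
\node[below] at (-1.6,-0.3) {$o$};
\node[left] at (-3,1.5) {$s$};
\node[right] at (2.1,1.6) {$s'$};
\node at (-1.6,1.5) {$f$};
\node at (1,1.1) {$f'$};
\end{tikzpicture}
\caption{The two faces at an edge $pq$. Seen from $p$, every other vertex of the polygon of $f$ lies on or beyond the dashed line.}\label{fig:faces}
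\end{figure}

\subsection{The polygon coordinates}\label{subsec:coords}

Number the corners of each face of $\Delta$ in positive order, and put $\Poly_\Delta=\prod_{f\in F}\Poly_{k_f}$. A structure in $\Flat(\Delta)$ assigns a polygon to each face of $\widetilde\Delta$, and an \emph{edge parameter} $x_{pq}$ to each oriented edge. The shapes and the edge parameters are invariant under $\pi_1(S)$, so we obtain a map
\[
\psi_\Delta\colon\Flat(\Delta)\to\Poly_\Delta\times\R_{>0}^{\oE},\qquad\tau\mapsto(P,x).
\]
The shape of a triangle amounts to its determinant. For a triangulation, $\psi_\Delta$ therefore gives the $\mathcal{A}$-coordinates, and the next theorem reduces to \cite[Theorem~3.8]{HLTT}.

\begin{thm}\label{thm:coords}
For every ideal cell decomposition $\Delta$, the map $\psi_\Delta$ is a homeomorphism.
\end{thm}

\begin{proof}
The functions $x_{pq}$ and $[p,q,s]$ are continuous on $\T^\ddag(S)$, and the shapes are recovered from the latter by Cramer's rule. So $\psi_\Delta$ is continuous. We construct its inverse at a given point $(P,x)$.

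\emph{Step 1: gluing.} Lift $(P,x)$ to $\widetilde\Delta$. A \emph{tile} for a face is a polygon of the prescribed shape, equipped at each vertex $p$ with the covector $r_p$ defined by
\[
r_pV_p=0,\qquad r_pV_o=x_{po},\qquad r_pV_q=x_{pq},
\]
where $o$ and $q$ are the neighbours of $p$. The group $\SL_3(\R)$ acts simply transitively on the tiles for a given face.

Let $pq$ be a side of a tile, with either orientation. There is a unique vector $N$ with $r_pN=r_qN=0$ and $\det(V_p,V_q,N)=1$. In the coordinates $X_1,X_2,X_3$ of the basis $(V_p,V_q,N)$,
\begin{equation}\label{eq:frame}
r_q=x_{qp}X_1,\qquad r_p=x_{pq}X_2,\qquad\det(V_p,V_q,\,\cdot\,)=X_3.
\end{equation}
So tiles for the two faces at $pq$ have the same $V_p,V_q,r_p,r_q$ exactly when they give the same basis. Hence a tile for one face matches exactly one tile for the other.

Starting from one tile and proceeding along the dual tree, we obtain a family $(V_p,r_p)$, indexed by all vertices, that restricts to a tile on every face. It is unique up to a unique element of $\SL_3(\R)$. For $\gamma\in\pi_1(S)$, the family $(V_{\gamma p},r_{\gamma p})$ is another such family. This defines a representation $\hol$ for which $V$ and $r$ are equivariant.

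Extend $p\mapsto V_p$ affinely over the triangles of a fixed subdivision of $\Delta$. The result is an equivariant map $D$ that takes each face, with its vertices, homeomorphically onto the convex hull of its polygon. If the first tile is normalised as in Lemma~\ref{lem:shapes}, then $V$, $r$, $\hol$ and $D$ depend continuously on $(P,x)$.

\emph{Step 2: convexity.} Let $U$ be the union of the faces in a finite subtree of the dual tree, including their vertices. We claim that
\begin{enumerate}
\item[(a)] $r_pV_q>0$ for all distinct vertices $p,q$ of $U$;
\item[(b)] $D$ maps distinct points of $U$ to distinct rays, and the cone $K_U=\R_{\ge0}\,D(U)$ is convex.
\end{enumerate}
For a single face, (a) follows from Lemma~\ref{lem:corner} and (b) is clear. Otherwise cut $U$ along an edge $pq$ into a left part $U_+$ and a right part $U_-$, and assume by induction that the claim holds for both. Use the coordinates~\eqref{eq:frame}, and let $W$ be the quadrant spanned by $V_p$ and $V_q$.

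By (a), $X_1,X_2\ge0$ on both cones $K_{U_\pm}$. By (b), near a relative interior point of $W$ the cone $K_{U_\pm}$ agrees with the cone over its polygon at $pq$, on which $\pm X_3\ge0$. By convexity, $\pm X_3\ge0$ on all of $K_{U_\pm}$. So the two cones intersect exactly in $W$, and every segment from one to the other meets $W$. This proves (b) for $U$.

Now let $s,s'\ne p,q$ be vertices of $U$ on opposite sides of $pq$. The segment from $V_s$ to $V_{s'}$ meets $W$ at a point with $X_1,X_2>0$. The covector $r_s$ is positive at that point and zero at $V_s$, so it is positive at $V_{s'}$. This proves (a).

The union $K$ of all the $K_U$ is thus a convex cone on which every $r_p$ is nonnegative. For three distinct vertices, the matrix $(r_pV_q)$ has zero diagonal and positive entries elsewhere, so its determinant is positive. The three covectors are therefore independent, and $K$ lies in the closed octant they define. It follows that the projection $\dev\colon\widetilde S\to\RP^2$ of $D$ is injective, and hence an open embedding by invariance of domain. The only rays of $K$ that it misses are those through the $V_p$, and these lie in $\partial K$ because $r_pV_p=0$. So its image is the projectivised interior of $K$, and $(\dev,\hol)$ is a properly convex structure.

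\emph{Step 3: finite volume.} Let $\gamma\ne1$ fix the vertex $p$. Then $\hol(\gamma)$ fixes $V_p$ and $r_p$, so it preserves the flag $\R V_p\subset\ker r_p\subset\R^3$ and acts trivially on $\R V_p$ and on $\R^3/\ker r_p$. Having determinant one, it is unipotent. Write $\hol(\gamma)=I+M$, where $M\ne0$ because $\dev$ is injective, and choose $Z\in K$ with $MZ\ne0$. If $M^2=0$, then $K$ contains $\hol(\gamma)^jZ=Z+jMZ$ for every integer $j$, which is impossible in an octant. So $\hol(\gamma)$ is parabolic, and the volume is finite by Theorem~\ref{thm:marquis}.

The family $(V,r)$ is a double decoration of this structure, so we have constructed a continuous right inverse of $\psi_\Delta$. Finally, the double decoration of any structure with coordinates $(P,x)$ is a family as in Step~1. It is therefore unique up to $\SL_3(\R)$, and it determines the structure by Lemma~\ref{lem:straight}. Hence $\psi_\Delta$ is injective.
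\end{proof}

From now on we identify $\Flat(\Delta)$ with $\Poly_\Delta\times\R_{>0}^{\oE}$.

\section{Outitude}\label{sec:outitude}

The outitude of~\cite{HLTT} measures the bending between two adjacent triangles. In \S\ref{subsec:description} we define it for adjacent polygons and use it to describe $\Cell(\Delta)$. In \S\ref{subsec:monotone} we compute it and prove that it increases in the direction $\one=(1,\dots,1)\in\R^{\oE}$.

\subsection{The inequalities defining a cell}\label{subsec:description}

For a structure in $\Flat(\Delta)$ and a face $f$ of $\widetilde\Delta$, let $\ell_f$ be the covector equal to $1$ on the polygon of $f$. Let $pq$ be a lift of $e\in E$, with the face $f$ on its left and $f'$ on its right. Since $\ell_{f'}-\ell_f$ vanishes on $V_p$ and $V_q$, there is a number $Q_e$ with
\begin{equation}\label{eq:defQ}
\ell_{f'}-\ell_f=\frac{Q_e}{x_{pq}x_{qp}}\,\det(V_p,V_q,\,\cdot\,).
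\end{equation}
It depends neither on the lift nor on its orientation, and we call it the \emph{outitude} of $e$. The next lemma is the usual passage from local to global convexity; compare \cite{Penner} and \cite[\S2.4]{TW}.

\begin{lem}\label{lem:local}
A structure $\tau\in\Flat(\Delta)$ lies in $\Cell(\Delta)$ if and only if all $Q_e>0$. It lies in $\clCell(\Delta)$ if and only if all $Q_e\ge0$.
\end{lem}

\begin{proof}
Consider the numbers $\ell_fV_s-1$, where $f$ is a face of $\widetilde\Delta$ and $s$ is a vertex not on $f$. By~\eqref{eq:support}, they are all positive exactly when $\tau\in\Cell(\Delta)$. They are all nonnegative exactly when each polygon lies in a facet of the convex hull, that is, when $\tau\in\clCell(\Delta)$.

Let $f=f_0,\dots,f_m$ be the shortest path in the dual tree from $f$ to a face with vertex $s$. Let $p_iq_i$ be the edge between $f_{i-1}$ and $f_i$, oriented with $f_i$ on its left, and let $e_i$ be its image in $E$. Then $s\ne p_i,q_i$ lies to the left of $p_iq_i$, so $[p_i,q_i,s]>0$. Thus
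\[
\ell_fV_s-1=\sum_{i=1}^m(\ell_{f_{i-1}}-\ell_{f_i})V_s=\sum_{i=1}^m\frac{[p_i,q_i,s]}{x_{p_iq_i}x_{q_ip_i}}\,Q_{e_i}
\]
is a combination of outitudes with positive coefficients. Every edge occurs in such a sum with $m=1$, so both equivalences follow.
\end{proof}

\subsection{Outitude is monotone}\label{subsec:monotone}

Like Penner's simplicial coordinates~\cite{Penner} and Weeks' sum of tilts~\cite{Weeks}, the outitude has one term for each adjacent face.

\begin{lem}\label{lem:formula}
In the situation of~\eqref{eq:defQ}, let $s$ be a vertex of $f$ and $s'$ a vertex of $f'$, both different from $p$ and $q$. Then
\begin{equation}\label{eq:Q}
Q_e=\frac{x_{qp}x_{ps}+x_{pq}x_{qs}-x_{pq}x_{qp}}{[p,q,s]}
+\frac{x_{qp}x_{ps'}+x_{pq}x_{qs'}-x_{pq}x_{qp}}{[q,p,s']}.
\end{equation}
\end{lem}

\begin{proof}
Put $\rho=x_{qp}r_p+x_{pq}r_q$. The covector $\rho-x_{pq}x_{qp}\ell_f$ vanishes on $V_p$ and $V_q$, so it is a multiple of $\det(V_p,V_q,\,\cdot\,)$. Evaluating at $V_s$ shows that the factor is the first term of~\eqref{eq:Q}. In the same way, $\rho-x_{pq}x_{qp}\ell_{f'}$ is the second term times $\det(V_q,V_p,\,\cdot\,)$. Subtract these two identities and compare with~\eqref{eq:defQ}.
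\end{proof}

\begin{rem}
If $f$ and $f'$ are triangles, then $[p,q,s]\,[q,p,s']\,Q_e$ is the outitude as normalised in \cite[Lemma~4.5]{HLTT}.
\end{rem}

Fix $p,q,s,s'$ for each edge $e$. The denominators in~\eqref{eq:Q} are positive and depend only on $P$. By Lemma~\ref{lem:corner}, each of $x_{ps},x_{qs},x_{ps'},x_{qs'}$ is a linear form in the edge parameters, whose coefficients depend continuously on $P$, are nonnegative and have sum at least $1$. So~\eqref{eq:Q} extends $Q_e$ to a continuous function $Q_e(P,x)$ on $\Poly_\Delta\times\R^{\oE}$ that is a quadratic form in $x$.

\begin{lem}\label{lem:monotone}
For all $P\in\Poly_\Delta$ and $y\in\R_{\ge0}^{\oE}$, the function $t\mapsto Q_e(P,y+t\one)$ is strictly increasing and unbounded on $[0,\infty)$.
\end{lem}

\begin{proof}
Put $x=y+t\one$ and denote derivatives in $t$ by dots. Then $\dot x_{pq}=\dot x_{qp}=1$. By the preceding paragraph, $\dot x_{ps},\dot x_{qs}\ge1$ and $x_{ps},x_{qs}\ge t$. The derivative of the first numerator in~\eqref{eq:Q} is therefore
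\[
x_{ps}+x_{qs}+x_{qp}(\dot x_{ps}-1)+x_{pq}(\dot x_{qs}-1)\ \ge\ 2t.
\]
The same bound holds for the second numerator.
\end{proof}

\section{The cells of moduli space}\label{sec:cells}

Monotonicity implies that, for each $P$, every line parallel to $\one$ meets $\Cell(\Delta)$ in an open ray. We first show that the endpoint of this ray varies continuously. It then serves as a Minkowski functional for a radial homeomorphism.

\begin{lem}\label{lem:gauge}
There is a continuous function $\theta\colon\Poly_\Delta\times\R^{\oE}\to\R$ such that
\[
(P,y+t\one)\in\Cell(\Delta)\quad\Longleftrightarrow\quad t>\theta(P,y).
\]
It satisfies $\theta(P,y)\ge-\min y$ and $\theta(P,cy)=c\,\theta(P,y)$ for all $c>0$.
\end{lem}

\begin{proof}
Let $m(P,x)$ be the minimum of all coordinates of $x$ and all numbers $Q_e(P,x)$. This function is continuous, and $\Cell(\Delta)=\{m>0\}$ by Theorem~\ref{thm:coords} and Lemma~\ref{lem:local}. Put $t_0=-\min y$. The function $t\mapsto m(P,y+t\one)$ is negative for $t<t_0$. On $[t_0,\infty)$ it is strictly increasing and unbounded, by Lemma~\ref{lem:monotone}. So it has a unique zero $\theta(P,y)\ge t_0$, and its sign is that of $t-\theta(P,y)$. For each $t$, the sets $\{\theta<t\}$ and $\{\theta>t\}$ are therefore open, so $\theta$ is continuous. It is homogeneous because $m(P,cx)$ and $m(P,x)$ have the same sign.
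\end{proof}

\begin{thm}\label{thm:main}
For every ideal cell decomposition $\Delta$ of $S$ there are homeomorphisms
\[
\Cell(\Delta)\cong\R^{16g-16+8n-d(\Delta)},\qquad\Cell^\dag(\Delta)\cong\R^{16g-16+7n-d(\Delta)}.
\]
As $\Delta$ varies, these sets form cell decompositions of $\T^\ddag(S)$ and $\T^\dag(S)$ that are invariant under the mapping class group $\MCG(S)$. The closure of $\Cell(\Delta)$ is $\clCell(\Delta)$.
\end{thm}

\begin{proof}
Let $L\subset\R^{\oE}$ be the subspace on which, for each puncture, the coordinates of the oriented edges leaving that puncture sum to zero. It has dimension $2|E|-n$. Rescaling the covectors at a puncture rescales exactly the edge parameters leaving it. So each decorated structure in $\Cell^\dag(\Delta)$ has a unique covector decoration with $x\in\one+L$. This gives $\Cell(\Delta)\cong\Cell^\dag(\Delta)\times\R_{>0}^n$ and, by Lemma~\ref{lem:gauge},
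\[
\Cell^\dag(\Delta)\cong\{(P,y)\in\Poly_\Delta\times L\mid\theta(P,y)<1\}.
\]
For $y\in L$ we have $\theta(P,y)\ge-\min y\ge0$. Since $\theta$ is continuous and homogeneous, the maps
\begin{equation}\label{eq:radial}
(P,y)\mapsto\Bigl(P,\frac{y}{1-\theta(P,y)}\Bigr),\qquad
(P,z)\mapsto\Bigl(P,\frac{z}{1+\theta(P,z)}\Bigr)
\end{equation}
are mutually inverse homeomorphisms between this set and $\Poly_\Delta\times L$. By Lemma~\ref{lem:shapes} and~\eqref{eq:euler}, the latter is homeomorphic to Euclidean space of dimension
\[
\sum_{f\in F}(2k_f-5)+2|E|-n=|E|-5\chi(S)-n=16g-16+7n-d(\Delta).
\]

The cells partition the two moduli spaces by Theorem~\ref{thm:CL}. A mapping class $\varphi$ changes the marking but not the convex hull, so it carries the cell of $\Delta$ to the cell of $\varphi(\Delta)$. Finally, $\clCell(\Delta)$ is closed by Lemma~\ref{lem:local}. If $(P,x)\in\clCell(\Delta)$, then $(P,x+t\one)\in\Cell(\Delta)$ for every $t>0$ by Lemma~\ref{lem:monotone}, so $\Cell(\Delta)$ is dense in $\clCell(\Delta)$.
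\end{proof}

The decomposition also passes to the quotient by simultaneous scaling of all the vectors.

\begin{cor}\label{cor:projectivised}
Each set $\Cell^\dag(\Delta)/\R_{>0}$ is an open cell. In particular, if $n=1$, then these sets form a $\MCG(S)$-invariant cell decomposition of $\T(S)$.
\end{cor}

\begin{proof}
Multiply all vectors by $c>0$ and all covectors by $c^{-1}$. This fixes $x$, scales every polygon by $c$ and multiplies every $Q_e$ by $c^{-3}$. So it preserves $\theta$, and~\eqref{eq:radial} identifies $\Cell^\dag(\Delta)/\R_{>0}$ with $(\Poly_\Delta/\R_{>0})\times L$. In the coordinates of Lemma~\ref{lem:shapes}, the scaling fixes the nodes and multiplies all other coordinates by $c^{-3/2}$. Hence $\Poly_\Delta/\R_{>0}$ is a product of open simplices.
\end{proof}

\end{document}
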